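\documentclass[aps,prd,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newcommand{\bsb}{\bm b}
\newcommand{\bsk}{\bm\kappa}
\newcommand{\MSb}{\overline{\rm MS}}

\begin{document}

\title{Potential angular momentum of dressed quark and gluon states at two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the potential angular momentum, the difference between the Ji and Jaffe-Manohar quark orbital angular momenta, for dressed quark and dressed gluon states in light-front Hamiltonian QCD. It is known to vanish at one loop. We show that it does not vanish at two loops, and obtain its impact-parameter distribution for massless quarks in closed form, with all color structures. The result determines the two-loop mixing of the potential angular momentum with the quark and gluon helicities, which enters the next-to-leading order evolution of the Jaffe-Manohar decomposition. For sea quarks we also give the distribution and its renormalized integral for arbitrary masses. The amplitudes satisfy three constraints from conformal symmetry.
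\end{abstract}
\maketitle

\section{Introduction}

Polarized deep-inelastic scattering has shown that quark helicities supply only part of the proton spin \cite{EMC}. The remainder is usually discussed in one of two decompositions \cite{LL,HattaRev}. The Jaffe-Manohar (JM) decomposition \cite{JM} uses canonical momenta and contains the gluon helicity. The Ji decomposition \cite{Ji} uses kinetic momenta and is accessible through generalized parton distributions. Their quark orbital angular momenta (OAM) differ by the potential angular momentum \cite{Wak,Hatta}, which can be interpreted through the torque on a struck quark leaving the target \cite{Torque}. Lattice calculations find that it is nonzero in the nucleon \cite{Lattice}.

In perturbation theory this difference has been elusive. An early one-loop calculation for the electron found a nonzero value \cite{BBC}, but Ref.~\cite{JSYZZ} showed that it vanishes at that order. Mukherjee, Saha and Singh \cite{MSS}, building on Refs.~\cite{Singh,LMP}, computed the one-loop impact-parameter distributions for a quark dressed with a gluon and verified both spin sum rules. The potential term drops out of their distributions as well. Later work has treated transverse angular momentum \cite{Transv}. The closest study at two loops is by Amor-Quiroz, Burkardt, Focillon and Lorc\'e \cite{ABFL}, in the scalar diquark model. They found that the $1/\epsilon^2$ poles cancel and left the $1/\epsilon$ pole undetermined. They suggested that the cancellation reflects the absence of torque in a two-body system, and left QED and the quark target for future work.

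The same gap appears in the scale dependence. The leading-order evolution of the OAM is known \cite{JTH}, including the three-parton twist-three correlators that make up the potential term \cite{HY,BMP,HattaYao}. At that order these correlators evolve among themselves, and the same is found in the double-logarithmic approximation at small $x$ \cite{SmallX}. Higher orders are known for the helicities and the sum of the two OAM \cite{dFV}, and for the Wandzura-Wilczek part of each OAM \cite{HattaYao}. To our knowledge, it has not been determined whether helicity generates potential angular momentum.

In this work we show that it does. Let $a_s=g^2/16\pi^2$, and let $\langle P^z\rangle$ be the Ji quark OAM minus the JM one, summed over $n_f$ massless flavors. For a dressed quark or gluon of positive helicity, and at impact parameter $b_\perp\neq0$, we find
\begin{align}
\langle P^z\rangle_{\rm quark}(\bsb)&=\frac{a_s^2\gamma_\Sigma}{\pi b_\perp^2}+O(a_s^3),&
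\gamma_\Sigma&=C_F\Big(3C_A-6C_F+\frac83n_fT_F\Big),\label{mainq}\\
\langle P^z\rangle_{\rm gluon}(\bsb)&=\frac{a_s^2\gamma_G}{\pi b_\perp^2}+O(a_s^3),&
\gamma_G&=n_fT_F\Big(4C_F+\frac{10}3C_A\Big).\label{maing}
\end{align}
The same two numbers govern the mixing of the potential angular momentum with the helicities $\Delta\Sigma$ and $\Delta G$. The calculation can be done analytically because a selection rule removes every loop correction to the light-front wave functions (LFWFs).

Sections II and III define the operator and derive the selection rule. Section IV lists the vertices, and Sec.~V gives the distributions. Section VI contains the checks, Sec.~VII the scale dependence, and Sec.~VIII the conclusions. The integrals and the individual amplitudes are in the appendices.

\section{Energy-momentum tensor and potential angular momentum}

We use the conventions of Ref.~\cite{MSS}, with $iD^\mu=i\partial^\mu+gA^\mu$ and the gauge $A^+=0$. The kinetic and canonical quark energy-momentum tensors differ by
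\begin{align}
O^k=T^{+k}_{\rm kin,q}-T^{+k}_{\rm can,q}=g\,\overline\psi\gamma^+A^k\psi,\qquad k=1,2.
\end{align}
This has a gauge-invariant extension, in which $A^k$ is replaced by an integral of $G^{+k}$ along the light cone \cite{Hatta}. Let $P$ be the integrated angular momentum built from $O^k$. The two decompositions are related by
\begin{align}
L_{\rm can,q}=J_{\rm q}-\tfrac12\Delta\Sigma-P,\qquad
L_{\rm can,g}=J_{\rm g}-\Delta G+P,\label{JMJi}
\end{align}
where $J_{\rm q}$ and $J_{\rm g}$ are Ji's total angular momenta. Since $P$ cancels in the sum, a verification of the spin sum rules does not constrain it.

\section{Potential angular momentum distribution in light-front formalism}

For states of equal helicity with momentum transfer $\Delta^+=0$, the distribution is \cite{LMP,MSS}
\begin{align}
\langle P^z\rangle(\bsb)=\epsilon^{3jk}b^j\int\frac{d^2\bm\Delta}{(2\pi)^2}e^{-i\bm\Delta\cdot\bsb}\,
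\frac{\langle p',+|O^k(0)|p,+\rangle}{2p^+}.
\end{align}
It is an expectation value in a state whose transverse center of momentum is at the origin \cite{IPD}. We work in the usual light-front Fock space, with $k^+>0$ for every parton. Transverse integrals are regulated in $2-2\epsilon$ dimensions, which preserves rotations and transverse boosts.

The operator $O^k$ is a product of three dynamical fields. At $\Delta^+=0$ it cannot create three partons or annihilate three. It therefore changes the parton number by exactly one, and its matrix element is a sum of overlaps of LFWFs $\psi_n$ and $\psi_{n+1}$, as for other twist-three operators \cite{BLMP}.

Consider the overlap with $n=1$. The operator is local and has no derivatives, so this term contains $\psi_2$ only through its integral over the relative transverse momentum. LFWFs are invariant under transverse boosts, so the result does not depend on $\bm\Delta$. Between states of equal helicity it is then a transverse vector invariant under rotations, and it vanishes. This holds for the exact $\psi_1$ and $\psi_2$, and it explains the one-loop zeros of Refs.~\cite{JSYZZ,MSS}. The argument also applies with any weight in the longitudinal momenta, and to operators with three gluon fields.

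For a dressed parton $\psi_n=O(g^{n-1})$, so the $n$th overlap starts at order $g^{2n}$. \emph{The complete result at order $g^4$ is therefore the overlap of the tree-level $\psi_2$ and $\psi_3$.}

In this overlap one parton is a spectator. We denote its momentum fraction by $z$ and its transverse momentum by $\bsk$. The operator merges the other two partons, with fractions $y$ and $t$ and relative momentum $\bm l$, into an active parton. We write
\begin{align}
x=y+t=1-z,\qquad s=y+z=1-t,\qquad \bar y=1-y,\qquad
\int_\triangle=\int_0^1dz\int_0^{1-z}dy .
\end{align}
There are two mechanisms:
\begin{itemize}
\item \emph{Absorption.} A quark $t$ absorbs a gluon $y$ of helicity $\mu$ and color $b$, with amplitude $o^k=gT^b\epsilon^k_\mu/\sqrt y$. An antiquark can do the same.
\item \emph{Annihilation.} A quark $y$ and an antiquark $t$ of opposite helicities become a gluon, with amplitude $o^k=gT^b\epsilon^{k*}_\mu/\sqrt x$.
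\end{itemize}
Define
\begin{align}
\Phi^k(z,\bsk)=\sum\int_0^xdy\int\frac{d^2\bm l}{16\pi^3}\,o^k\,\psi_3 ,\label{Phi}
\end{align}
and let a tilde denote the transform $\int d^2\bsk\,e^{i\bsk\cdot\bm r}/(2\pi)^2$. The vector $\bm r$ points from the active parton to the spectator, so the operator acts at $\bsb=-z\bm r$. Hence
\begin{align}
\langle P^z\rangle(\bsb)=2\,{\rm Re}\sum\int_0^1\frac{dz}{4\pi}\int d^2\bm r\;\delta^{(2)}(\bsb+z\bm r)\,
\tilde\psi_2^*(z,\bm r)\;\epsilon^{3jk}b^j\,\tilde\Phi^k(z,\bm r).\label{overlap}
\end{align}
The sums run over mechanisms, flavors, helicities and colors.

\section{Dressed parton states and two-component formalism}

We set the total plus momentum to one and the total transverse momentum to zero. Quarks are massless until Sec.~\ref{sea}. The LFWFs are normalized with the measure $dx\,d^2\bm k/16\pi^3$ for each independent momentum. At tree level
\begin{align}
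\psi_2=-\frac{V_{21}}{D_2},\qquad
\psi_3=-\frac{V_{32}\psi_2+V_{31}}{D_3},\qquad D_n=\sum_{i=1}^n\frac{\bm k_i^2}{x_i}.\label{PT}
\end{align}
We use $\bm\epsilon_\lambda=(1,i\lambda)/\sqrt2$, the circular components $v_\lambda=\bm\epsilon^*_\lambda\cdot\bm v$ and the velocities $\bm u_i=\bm k_i/x_i$. The sign of the quark helicity is $h$. The symbol $\{p,q\}_\lambda$ means $p$ for $\lambda=+$ and $q$ for $\lambda=-$.

The vertices are those of the light-front QCD Hamiltonian \cite{LB,ZH}. For a parent with fraction $X$ they are
\begin{align}
q\to q\,g(\lambda,a):\quad&V=\frac{2gT^a}{\sqrt{x_g}}\Big\{1,\frac{x_q}X\Big\}_{\lambda h}(u_q-u_g)_\lambda,\label{Vq}\\
g(\nu,a)\to q\,\bar q:\quad&V=\frac{2gT^a}{X^{3/2}}\{x_q,-x_{\bar q}\}_{\nu h}\,(u_{\bar q}-u_q)_{-\nu},\\
g(\nu,c)\to g_1(\lambda,a)\,g_2(\mu,b):\quad&V=2g\,if^{abc}\sqrt{\frac{x_1x_2}X}
\Big[\frac{v_\mu\delta_{\lambda\nu}}{x_2}+\frac{v_\lambda\delta_{\mu\nu}}{x_1}-\frac{v_{-\nu}\delta_{\lambda,-\mu}}X\Big],
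\end{align}
where $\bm v=\bm u_1-\bm u_2$. For emission from an antiquark, Eq.~\eqref{Vq} changes sign, $h$ is the antiquark helicity, and $T^a$ multiplies the color matrix of the pair from the right.

The term $V_{31}$ contains the two instantaneous interactions,
\begin{align}
g^2\,\bm\sigma\cdot\bm A\,\frac1X\,\bm\sigma\cdot\bm A,\qquad\qquad \frac{4g^2}{X^2}\,\rho_1^c\rho_2^c .
\end{align}
In the first, $X$ is the signed fraction flowing along the fermion line. An emitted gluon supplies $\bm A=T^a\bm\epsilon^*_\lambda/\sqrt{x_g}$, an absorbed one supplies $T^a\bm\epsilon_\lambda/\sqrt{x_g}$, and $\bm\sigma\cdot\bm\epsilon^*_\pm=\sqrt2\sigma_\mp$. In the second, $X$ is the exchanged fraction. A fermion line has $\rho^c=T^c$. A gluon line has $\rho^c=-if^{abc}(x_a+x_b)/(2\sqrt{|x_ax_b|})$, times the scalar product of its polarizations. Here gluon $a$ is outgoing, and $x_b$ is positive if gluon $b$ is incoming and negative if it is outgoing.

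\section{Angular momentum distributions at two loops}

\subsection{Reduction to longitudinal integrals}

Each helicity component of $\psi_2$ has the form
\begin{align}
\psi_2=2g\,e\,\frac{\kappa_\lambda}{\kappa^2},\qquad\lambda=\pm,\label{psi2}
\end{align}
where $e$ depends on $z$ and color. Appendix~\ref{appA} shows that the $\bm l$ integral in Eq.~\eqref{Phi} produces only $\ln\kappa^2$, a phase $\kappa_\pm/\kappa_\mp$, or a constant. Rotational invariance fixes the accompanying polarization vectors, so
\begin{align}
\Phi^k=\frac{g^3}{8\pi^2}\int_0^xdy\Big[\mathcal A\,\epsilon^k_{-\lambda}\ln\kappa^2+\mathcal B\,\epsilon^k_\lambda\frac{\kappa_\lambda}{\kappa_{-\lambda}}+\text{const}\Big].\label{AB}
\end{align}
The constant contains the ultraviolet divergence of the $\bm l$ integral and contributes only at $\bsb=0$. For $\bm r\ne0$ the Fourier transforms are
\begin{align}
\frac{\kappa_\lambda}{\kappa^2}\to\frac{i\,r_\lambda}{2\pi r^2},\qquad
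\ln\kappa^2\to-\frac1{\pi r^2},\qquad
\frac{\kappa_\lambda}{\kappa_{-\lambda}}\to-\frac1{\pi r^2}\frac{r_\lambda}{r_{-\lambda}}.\label{FT}
\end{align}
We insert these in Eq.~\eqref{overlap} and use $\epsilon^{3jk}r^j\epsilon^k_\mu=i\mu\,r_{-\mu}$ and $r_+r_-=r^2/2$. This gives
\begin{align}
\langle P^z\rangle(\bsb)=\frac{8a_s^2}{\pi b_\perp^2}\int_\triangle f,\qquad
f=z\sum\lambda\,e^*(\mathcal B-\mathcal A).\label{master}
\end{align}
Below, $C_X=C_F-C_A/2$, so that $T^bT^aT^b=C_XT^a$.

\subsection{Dressed quark}

For absorption the spectator is a gluon of helicity $\lambda$ and color $a$, and $e=\{1,x\}_\lambda T^a/\sqrt z$. Appendix~\ref{appB} gives, with the factor $T^a/\sqrt z$ removed,
\begin{align}
\mathcal A_+&=-C_X\frac{\bar y}x+C_F\frac t{x^2}+\frac{C_A}2\frac{t(z-y^2)}{xys},&
\mathcal B_+&=-\frac{C_X}x+\frac{C_A}2\frac t{xy},\nonumber\\
\mathcal A_-&=\frac{C_A}2\frac{tz}{ys},&
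\mathcal B_-&=-C_X\frac tx+\frac{C_A}2\frac{t^2}{xy}.\label{ABq}
\end{align}
For annihilation the spectator is a quark, and $e=-\{1,z\}_\lambda T^a/\sqrt x$. With $T^a/\sqrt x$ removed,
\begin{align}
\mathcal A_\pm=4n_fT_F\frac{yt}{x^3}-C_X\frac{y(1+t)}{x\bar y},\qquad\mathcal B_\pm=0.\label{ABqann}
\end{align}
The integrands in Eq.~\eqref{master} are therefore
\begin{align}
f^{\rm q}_{\rm abs}&=C_F\Big[C_X\Big(t-\frac yx\Big)-C_F\frac t{x^2}+\frac{C_A}2\Big(t+\frac tx+\frac{tz}s\Big)\Big],\\
f^{\rm q}_{\rm ann}&=C_F\Big[4n_fT_F\frac{zyt}{x^3}-C_X\Big(\frac{zy}x+\frac{zy}{\bar y}\Big)\Big].
\end{align}
Every term is integrable, and
\begin{align}
\int_\triangle f^{\rm q}_{\rm abs}=C_F\Big[-\frac{C_X}{12}-\frac{C_F}2+\frac{C_A}4\Big]=-\frac7{12}C_FC_X,\qquad
\int_\triangle f^{\rm q}_{\rm ann}=C_F\Big[\frac{n_fT_F}3-\frac{C_X}6\Big].
\end{align}
Eight times the sum is $C_F(\tfrac83n_fT_F-6C_X)=\gamma_\Sigma$, which establishes Eq.~\eqref{mainq}.

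\subsection{Dressed gluon}

Let the gluon have color $c$. For absorption by the quark the spectator is the antiquark. Then $\lambda=-$ in Eq.~\eqref{psi2}, and $e=\{-x,z\}_hT^c$. Appendix~\ref{appC} gives, with $T^c$ removed and the subscript now denoting $h$,
\begin{align}
\mathcal A_+&=-C_X\frac ty-\frac{C_A}2\frac y{\bar y},&
\mathcal B_+&=-C_X\frac{t^2}{xy}+\frac{C_A}2\frac tx,\nonumber\\
\mathcal A_-&=C_X\frac{ts}{xy}+C_F\frac t{x^2}-\frac{C_A}2\Big(\frac1{\bar y}+\frac sx\Big),&
\mathcal B_-&=C_X\frac{tz}{xy}-\frac{C_A}2\frac zx.\label{ABg}
\end{align}
Absorption by the antiquark contributes equally, by charge conjugation.

For annihilation the two-parton state consists of a spectator gluon of color $a$ and an active gluon of color $b$. We remove the factor $-if^{abc}\sqrt{xz}$ from $e$, and the factor $in_fT_Ff^{abc}/(2\sqrt{xz})$ from $\mathcal A$ and $\mathcal B$. The three components are
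\begin{align}
\begin{array}{c|cccc}
\text{helicities (spectator, active)}&\lambda&e&\mathcal A&\mathcal B\\\hline
(+,+)&+&1/(xz)&S_+&0\\
(+,-)&-&z/x&S_+&0\\
(-,+)&-&x/z&0&S_-
\end{array}
\end{align}
where
\begin{align}
S_+=-1+\frac{(y-t)^2}x+\frac{4yt(1+z)}{x^3},\qquad S_-=\frac{(y-t)^2}x.\label{S}
\end{align}
It follows that
\begin{align}
f^{\rm g}_{\rm abs}&=2n_fT_F\,z\Big[C_X\frac tx+C_F\frac{zt}{x^2}+\frac{C_A}2\Big(t+\frac{xy-z}{\bar y}-\frac{zy}x\Big)\Big],\\
f^{\rm g}_{\rm ann}&=n_fT_F\frac{C_A}2\big[(1+z)S_++xS_-\big].
\end{align}
Using $\int_0^xdy\,S_+=z(3+z)/3$ and $\int_0^xdy\,S_-=x^2/3$, we find
\begin{align}
\int_\triangle f^{\rm g}_{\rm abs}=2n_fT_F\Big[\frac{C_X}{12}+\frac{C_F}6-\frac{C_A}{36}\Big],\qquad
\int_\triangle f^{\rm g}_{\rm ann}=\frac59n_fT_FC_A .
\end{align}
Eight times the sum is $\gamma_G$, which establishes Eq.~\eqref{maing}.

\subsection{Sea quarks with arbitrary masses}\label{sea}

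Let the dressed quark have mass $m$, and consider the part $P_f$ carried by a different flavor of mass $m_f$. This flavor is absent from $\psi_2$, so only annihilation contributes. Pair creation by a transverse gluon drops out. Its helicity-conserving vertex is odd in $\bm l$, and its mass term creates a pair of equal helicities, which $O^k$ cannot annihilate.

Only instantaneous gluon exchange remains, and it conserves the helicity of the spectator. With $y=\xi x$ and $\bar\xi=1-\xi$, the energy denominator is
\begin{align}
D_3=\frac1{x\xi\bar\xi}\Big[l^2+\frac{\xi\bar\xi}z(\kappa^2+M^2)\Big],\qquad M^2=m^2x^2+\frac{z\,m_f^2}{\xi\bar\xi}.
\end{align}
The masses thus replace $\kappa^2$ by $\kappa^2+m^2x^2$ in Eq.~\eqref{psi2}, and by $\kappa^2+M^2$ in Eq.~\eqref{AB}. The first two transforms in Eq.~\eqref{FT} acquire the factors $k(mxr)$ and $k(Mr)$, where $k(w)=wK_1(w)$. The first term of Eq.~\eqref{ABqann} then gives
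\begin{align}
\langle P_f^z\rangle(\bsb)=\frac{32a_s^2C_FT_F}{\pi b_\perp^2}\int_0^1dz\,z\int_0^1d\xi\,\xi\bar\xi\;
k\Big(\frac{mxb_\perp}z\Big)\,k\Big(\frac{Mb_\perp}z\Big).\label{seadist}
\end{align}
This is the complete result at order $g^4$. It is strictly positive at every $b_\perp>0$.

To integrate over $\bsb$ we return to momentum space in $2-2\epsilon$ dimensions. With the $\MSb$ scale $\mu$, the $\bm l$ integral replaces the logarithm by $-\Gamma(\epsilon)[z\mu^2e^{\gamma_E}/(\xi\bar\xi(\kappa^2+M^2))]^\epsilon$. The position becomes $\bsb=-iz\,\partial/\partial\bsk$, and the angular average of $\kappa^i\kappa^j$ is $\delta^{ij}\kappa^2/(2-2\epsilon)$. Therefore
\begin{align}
P_f^{\rm bare}=32a_s^2C_FT_F\int dz\,d\xi\;z\xi\bar\xi\,\Big(\frac z{\xi\bar\xi}\Big)^{\epsilon}
\frac{\Gamma(1+\epsilon)}{\Gamma(2-\epsilon)}\int_0^\infty
\frac{(\mu^2e^{\gamma_E})^{2\epsilon}\,(\kappa^2)^{1-\epsilon}\,d\kappa^2}{(\kappa^2+m^2x^2)(\kappa^2+M^2)^{1+\epsilon}}.
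\end{align}
With one Feynman parameter, the last integral times the ratio of gamma functions becomes
\begin{align}
\Gamma(2\epsilon)\int_0^1d\alpha\,\alpha^\epsilon\Big(\frac{\mu^2e^{\gamma_E}}{M_\alpha^2}\Big)^{2\epsilon},\qquad
M^2_\alpha=m^2x^2+\frac{\alpha z\,m_f^2}{\xi\bar\xi}.
\end{align}
For the normalized weight $12z\xi\bar\xi$, the averages of $\ln z$, $\ln\xi\bar\xi$, $\ln\alpha$ and $\ln x$ are $-\frac12$, $-\frac53$, $-1$ and $-\frac32$. Subtracting the pole leaves
\begin{align}
P_f(\mu)=\frac83a_s^2C_FT_F\Big[\frac1{12}+12\int_0^1dz\,d\xi\,d\alpha\;z\xi\bar\xi\,\ln\frac{\mu^2}{M_\alpha^2}\Big].\label{seaint}
\end{align}
The bracket equals $\ln(\mu^2/m^2)+37/12$ for $m_f=0$, and $\ln(\mu^2/m_f^2)-1/12$ for $m=0$.

\section{Verification of the amplitudes}

The following checks were not used in the derivation.

\subsection{Soft limits}

The coefficients in Eqs.~\eqref{ABq} and \eqref{ABg} have poles at $y=0$, where the absorbed gluon is soft. In each case $\mathcal A$ and $\mathcal B$ have the same residue, so the singular part of $\tilde\Phi^k$ is parallel to $\bm r$. This is the central field that exerts no torque in the argument of Ref.~\cite{ABFL}. The pole cancels in $f$ and needs no prescription, as expected from the independence of $P$ of the boundary condition on $A^k$ \cite{Hatta}. The nonzero result comes from gluons with finite $y$.

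At $t=0$ a quark of vanishing momentum turns into an antiquark, and the two mechanisms meet. They come from different Fock states, yet they agree there:
\begin{align}
f^{\rm q}_{\rm abs}=f^{\rm q}_{\rm ann}=-C_FC_X,\qquad
\tfrac12f^{\rm g}_{\rm abs}=f^{\rm g}_{\rm ann}=\tfrac12n_fT_FC_A(1-3z).
\end{align}
The factor $\frac12$ multiplying $f^{\rm g}_{\rm abs}$ selects absorption by the quark.

\subsection{Conformal symmetry}

The same coefficients determine the two-loop mixing of the local operator $O_3=g\overline\psi\gamma^+G^{+k}\psi$ with the operators $O_{\rm q,g}\propto\partial^kT^{++}_{\rm q,g}-\partial^+T^{+k}_{\rm q,g}$. The derivative in $G^{+k}=\partial^+A^k$ inserts $-iw$, with $w=y$ for absorption and $w=-x$ for annihilation. The radial projection replaces $\lambda(\mathcal B-\mathcal A)$ by $\mathcal A+\mathcal B$. Up to a common normalization, the mixing coefficients are $K=\int_\triangle zw\sum e^*(\mathcal A+\mathcal B)$. Listing absorption first and annihilation second, we obtain
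\begin{align}
\frac{K_{\rm q}}{C_F}&=\Big(-\frac{31C_X}{72}+\frac{C_F}{12}+\frac{C_A}4\Big)+\Big(\frac{5n_fT_F}9-\frac{17C_X}{72}\Big)
=\frac7{12}(C_A-C_F)+\frac59n_fT_F,\nonumber\\
\frac{K_{\rm g}}{n_fT_F}&=\Big(\frac{7C_X}{36}+\frac{C_F}{36}-\frac{C_A}{15}\Big)+\frac{179C_A}{360}
=\frac{C_A}3+\frac{2C_F}9.\label{K}
\end{align}

Two-loop mixing with total derivatives is constrained by conformal symmetry \cite{Conf}. At the critical coupling in $4-2\epsilon$ dimensions, the operator of definite scaling dimension is a conformal primary $O_3-a_s(c_{\rm q}O_{\rm q}+c_{\rm g}O_{\rm g})$. Its coefficients are fixed by the one-loop conformal generators, so $c_{\rm q}\propto C_F$ and $c_{\rm g}\propto n_fT_F$. Multiplicative renormalization of this operator requires
\begin{align}
K_{\rm q}=\gamma_3c_{\rm q}-\gamma_{\rm q}(c_{\rm q}-c_{\rm g}),\qquad
K_{\rm g}=\gamma_3c_{\rm g}+\gamma_{\rm g}(c_{\rm q}-c_{\rm g}).\label{conf}
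\end{align}
Here $\gamma_{\rm q}=\frac83C_F$ and $\gamma_{\rm g}=\frac43n_fT_F$ are the one-loop anomalous dimensions of the momentum fractions. The singlet operator $O_3$ has $\gamma_3=3C_A-\frac13C_F+\frac43n_fT_F$ \cite{d2}.

Equation~\eqref{conf} expresses the five color coefficients in Eq.~\eqref{K} through two numbers, and so imposes three constraints. All three hold, with
\begin{align}
c_{\rm q}=\frac7{36}C_F,\qquad c_{\rm g}=\frac19n_fT_F .
\end{align}
This test involves every amplitude that enters $\gamma_\Sigma$ and $\gamma_G$.

\section{Scale dependence of the spin decomposition}

At one loop the counterterms of $O^k$ are three-parton twist-three operators \cite{BMP}. By the selection rule, their helicity-conserving matrix elements in a dressed parton start at order $g^4$. These counterterms therefore first contribute at order $g^6$.

The only ultraviolet divergence at order $g^4$ is then the overall one at $\bsb=0$. By dimensional analysis, the regulated distribution is $a_s^2[\gamma+O(\epsilon)](\mu b_\perp)^{4\epsilon}/(\pi b_\perp^{2-2\epsilon})$, with $\gamma=\gamma_\Sigma$ or $\gamma_G$. Its integral over $b_\perp<b_0$ is
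\begin{align}
a_s^2\gamma\Big[\frac1{2\epsilon}+\ln(\mu^2b_0^2)\Big]+\text{const}.
\end{align}
There is no double pole, as in the diquark model \cite{ABFL}, but the single pole is nonzero.

We next identify the operator that this pole multiplies. A counterterm bilinear in the dynamical fields has one transverse derivative. Since $O^k$ is invariant under transverse boosts, this must be a total derivative. Longitudinal boost invariance makes its coefficient independent of the parton momentum. Parity and charge conjugation then leave only the curls of the quark-plus-antiquark and gluon helicity densities as contributions to $P$. In the $\MSb$ scheme, and in any state,
\begin{align}
\frac{dP}{d\ln\mu^2}=H+a_s^2\big(\gamma_\Sigma\,\Delta\Sigma+\gamma_G\,\Delta G\big)+O(a_s^3).\label{RG}
\end{align}
The term $H$ is linear in the three-parton correlators. Its one-loop part was studied in Ref.~\cite{HattaYao}, and we do not compute its two-loop part. A finite redefinition of $P$ by $a_s\Delta\Sigma$ or $a_s\Delta G$ could change the coefficients in Eq.~\eqref{RG}, but it would spoil the one-loop equality of the two decompositions.

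In a dressed quark $H=O(a_s^3)$. Since $\MSb$ anomalous dimensions do not depend on masses, a quark of mass $m$ has
\begin{align}
L_{\rm kin,q}-L_{\rm can,q}=a_s^2\Big[\gamma_\Sigma\ln\frac{\mu^2}{m^2}+\text{const}\Big]+O(a_s^3).
\end{align}
For the electron we set $C_F=n_fT_F=1$ and $C_A=0$. The logarithmic term is then $-(5\alpha^2/24\pi^2)\ln(\mu^2/m^2)$.

For three colors,
\begin{align}
\gamma_\Sigma=\frac43+\frac{16}9n_f,\qquad\gamma_G=\frac{23}3n_f .
\end{align}
The twist-two quantities in Eq.~\eqref{JMJi} obey $d\Delta\Sigma/d\ln\mu^2=-8n_fa_s^2\Delta\Sigma$ and $dJ_{\rm q}/d\ln\mu^2=-\Gamma_{\rm q}J_{\rm q}+\Gamma_{\rm g}J_{\rm g}$ to this order, with \cite{Moments,dFV}
\begin{align}
\Gamma_{\rm q}=\frac{32}9a_s+\Big(\frac{11744}{243}-\frac{416}{81}n_f\Big)a_s^2,\qquad
\Gamma_{\rm g}=\frac23n_fa_s+\frac{611}{81}n_fa_s^2 .
\end{align}
Combining these with Eq.~\eqref{RG} gives
\begin{align}
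\frac{dL_{\rm can,q}}{d\ln\mu^2}={}&-\Gamma_{\rm q}(L_{\rm can,q}+P)+\Gamma_{\rm g}(L_{\rm can,g}-P)-H\nonumber\\
&+\Big[-\frac{16}9a_s+\Big(\frac{388}{81}n_f-\frac{6196}{243}\Big)a_s^2\Big]\Delta\Sigma
+\Big[\frac23a_s-\frac{10}{81}a_s^2\Big]n_f\,\Delta G+O(a_s^3).
\end{align}
In the Wandzura-Wilczek approximation, where $P$ is set to zero, the two-loop coefficient of $n_f\Delta G$ is $+611/81$. The mixing found here changes it to $-10/81$.

The mixing also matters at large scales. At leading order $a_s\Delta G$ tends to a constant \cite{AR}, so the $\Delta G$ term in Eq.~\eqref{RG} is asymptotically of the same order as the one-loop terms. If that constant is nonzero, $P$ and $H/a_s$ cannot both tend to zero, because $\int a_s\,d\ln\mu^2$ diverges. One-loop evolution, which suggests $P\to0$ \cite{HattaYao}, is therefore not sufficient to determine the asymptotic value of $P$.

\section{Conclusions}

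We have shown that the agreement between the Ji and JM quark OAM of a dressed parton ends at two loops. A selection rule reduces their difference to an overlap of tree-level two- and three-particle LFWFs. For massless quarks this gives the distributions \eqref{mainq} and \eqref{maing}. Their coefficients are the two-loop anomalous dimensions through which quark and gluon helicity generate potential angular momentum in any hadron. For sea quarks, Eqs.~\eqref{seadist} and \eqref{seaint} give the full mass dependence and the finite part.

Two quantities remain to be calculated at this order. One is the mass-dependent remainder for the valence flavor, including its non-logarithmic constant. The other is the two-loop evolution of the three-parton correlators among themselves. Neither affects $\gamma_\Sigma$ or $\gamma_G$.

\appendix

\section{Integrals used to calculate the overlaps}\label{appA}

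Label the merging partons 1 and 2, and the spectator 3. Let $x_g$ be the fraction of the gluon attached to the operator, so that $x_g=y$ for absorption and $x_g=x$ for annihilation. The energy denominator is
\begin{align}
D_3=\frac x{x_1x_2}\,(l^2+N^2),\qquad N^2=\frac{x_1x_2}{x^2z}\kappa^2 .
\end{align}
There are three types of term in Eq.~\eqref{PT}.

\emph{Spectator emitted first.} The second vertex is linear in $\bm l$, while the rest of the amplitude depends only on $l^2$. The integral vanishes.

\emph{Instantaneous vertex.} Write $V_{31}=2g^2I$. Since $\int d^2\bm l/(\pi D_3)=-(x_1x_2/x)\ln\kappa^2+\text{const}$, the contribution to $\mathcal A$ is
\begin{align}
\frac{x_1x_2}{x\sqrt{x_g}}\,I.\label{ruleI}
\end{align}

\emph{Spectator emitted second.} Parton 1 is emitted first, with momentum $\bm q$ and LFWF $2gE\,q_\alpha/q^2$. The remaining parton splits with vertex $2gF\,(u_3-u_2)_\beta$. Put $\bm n=-(x_1/x)\bsk$ and $\rho=n^2/N^2=x_1z/x_2$. Then
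\begin{align}
\bm l=\bm q-\bm n,\qquad x_2(\bm u_3-\bm u_2)=\bm q+\frac{1-x_1}z\bsk=\bm q-\Big(1+\frac1\rho\Big)\bm n .
\end{align}
One Feynman parameter gives
\begin{align}
\int\frac{d^2\bm q}\pi\frac{q_\alpha}{q^2(l^2+N^2)}=\frac{n_\alpha}{n^2}\ln(1+\rho),\qquad
\int\frac{d^2\bm q}\pi\frac{q_\alpha^2}{q^2(l^2+N^2)}=\frac{n_\alpha^2}{n^2}\Big[\Big(1+\frac1\rho\Big)\ln(1+\rho)-1\Big].
\end{align}
For $\beta=\alpha$ the logarithms cancel. For $\beta=-\alpha$ we use $q_+q_-=q^2/2$, and the term linear in $\bm n$ does not depend on $\bsk$. Thus
\begin{align}
\int\frac{d^2\bm l}\pi\frac{q_\alpha(u_3-u_2)_\beta}{q^2D_3}=-\frac{x_1}{2x}\times
\begin{cases}\kappa_\alpha/\kappa_{-\alpha},&\beta=\alpha,\\ \ln\kappa^2+\text{const},&\beta=-\alpha.\end{cases}
\end{align}
The contribution is
\begin{align}
\frac{x_1}{x\sqrt{x_g}}\,EF,\label{ruleS}
\end{align}
to $\mathcal B$ if $\beta=\alpha$ and to $\mathcal A$ if $\beta=-\alpha$.

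Equations~\eqref{ruleI} and \eqref{ruleS} are to be multiplied by the color matrix of the operator. In the next two appendices we use
\begin{align}
if^{abc}T^bT^c=-\frac{C_A}2T^a,\qquad t+yz=x\bar y,\qquad y+tz=xs .
\end{align}

\section{Three-particle amplitudes of the dressed quark}\label{appB}

\subsection{Absorption}

The state contains the quark $t$, the absorbed gluon $(y,\mu,b)$ and the spectator gluon $(z,\lambda,a)$. There are four contributions.

(i) The gluon $y$ is emitted first, and the quark then emits the spectator. Here $x_1=y$, $\alpha=\mu$, $\beta=\lambda$, and
\begin{align}
E=\frac{T^b}{\sqrt y}\{1,\bar y\}_\mu,\qquad F=-\frac{T^a}{\sqrt z}\Big\{1,\frac t{\bar y}\Big\}_\lambda .
\end{align}

(ii) The instantaneous quark gives
\begin{align}
I=\frac1{\sqrt{yz}}\Big[\frac{T^bT^a}x\delta_{\lambda+}\delta_{\mu-}+\frac{T^aT^b}{\bar y}\delta_{\lambda-}\delta_{\mu+}\Big].
\end{align}

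(iii) The quark emits a gluon $(s,\nu,c)$, which splits. Here $x_1=t$, $\alpha=\nu$ and $E=-T^c\{1,t\}_\nu/\sqrt s$. The factor $F$ is $if^{abc}\sqrt{yz/s}$ times
\begin{align}
\frac s{yz}\quad(\lambda=\mu=\nu),\qquad \frac z{ys}\quad(\lambda=-\mu=\nu),\qquad\frac y{zs}\quad(\mu=-\lambda=\nu).
\end{align}
The first case has $\beta=\nu$ and the other two have $\beta=-\nu$.

(iv) The instantaneous gluon gives $I=-if^{abc}T^c(z-y)\delta_{\lambda,-\mu}/(\sqrt{yz}\,s^2)$.

Equations~\eqref{ruleI} and \eqref{ruleS} give, with $T^a/\sqrt z$ removed,
\begin{align}
\renewcommand{\arraystretch}{2}
\begin{array}{c|cccc}
&\mathcal A_+&\mathcal B_+&\mathcal A_-&\mathcal B_-\\\hline
\text{(i)}&-C_X\dfrac{\bar y}x&-\dfrac{C_X}x&-C_X\dfrac t{x\bar y}&-C_X\dfrac tx\\
\text{(ii)}&C_F\dfrac t{x^2}&0&C_X\dfrac t{x\bar y}&0\\
\text{(iii)}&\dfrac{C_A}2\dfrac{t(z^2+ty^2)}{xys^2}&\dfrac{C_A}2\dfrac t{xy}&\dfrac{C_A}2\dfrac{t(tz^2+y^2)}{xys^2}&\dfrac{C_A}2\dfrac{t^2}{xy}\\
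\text{(iv)}&\dfrac{C_A}2\dfrac{t(z-y)}{xs^2}&0&\dfrac{C_A}2\dfrac{t(z-y)}{xs^2}&0
\end{array}
\end{align}
One power of $s$ cancels between (iii) and (iv), and the columns sum to Eq.~\eqref{ABq}.

\subsection{Annihilation}

The state contains the quark $y$, the antiquark $t$ and the spectator quark $z$. In the direct term the operator annihilates the pair that was created. Only instantaneous exchange contributes, with $I=2\,T^c\otimes T^c/x^2$. The sum over the colors, flavors and two helicities of the pair gives $2n_fT_F$. This yields the first term of Eq.~\eqref{ABqann}.

In the exchange term the operator annihilates the original quark, and the created quark is the spectator. Fermi statistics and color give the factor $-C_X$. The transverse gluon $(\bar y,\nu,c)$ has $x_1=y$, $\beta=-\alpha$, and
\begin{align}
E=-\frac{T^c}{\sqrt{\bar y}}\{1,y\}_\nu,\qquad F=\frac{T^c}{\bar y^{3/2}}\{-z,t\}_\nu .
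\end{align}
The instantaneous gluon has $I=2\,T^c\otimes T^c/\bar y^2$. Their sum is
\begin{align}
-C_X\,\frac yx\,\frac{z-yt+2t}{\bar y^2}=-C_X\frac{y(1+t)}{x\bar y},
\end{align}
which is the second term of Eq.~\eqref{ABqann}.

\section{Three-particle amplitudes of the dressed gluon}\label{appC}

\subsection{Absorption}

The state contains the quark $(t,h)$, the absorbed gluon $(y,\mu,b)$ and the spectator antiquark $z$. The helicity $\mu=+$ contributes to $\mathcal A$, and $\mu=-$ to $\mathcal B$.

(i) The pair is created first, and the antiquark emits the gluon. Here $x_1=t$, $\alpha=-$, $\beta=\mu$, and
\begin{align}
EF=-\frac{T^cT^b}{\sqrt y}\{t,-s\}_h\Big\{\frac zs,1\Big\}_{\mu h}.
\end{align}

(ii) The instantaneous quark gives $I=\{-T^cT^b/s,\;T^bT^c/x\}_h\,\delta_{\mu+}/\sqrt y$.

(iii) The gluon $y$ is emitted first, and the remaining gluon $(\bar y,\nu,d)$ creates the pair. Here $x_1=y$. The factor $E$ is $-if^{bdc}\sqrt{y\bar y}$ times
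\begin{align}
\frac1{y\bar y},\quad\frac y{\bar y},\quad\frac{\bar y}y\qquad\text{for}\qquad(\mu,\nu,\alpha)=(+,+,+),\quad(+,-,-),\quad(-,+,-).
\end{align}
The second vertex has $F=T^d\{t,-z\}_{\nu h}/\bar y^{3/2}$ and $\beta=-\nu$.

(iv) The instantaneous gluon gives $I=if^{bdc}T^d(1+y)\delta_{\mu+}/(\sqrt y\,\bar y^2)$.

With $T^c$ removed and the subscript denoting $h$, the contributions are
\begin{align}
\renewcommand{\arraystretch}{2}
\begin{array}{c|cccc}
&\mathcal A_+&\mathcal B_+&\mathcal A_-&\mathcal B_-\\\hline
\text{(i)}&-C_X\dfrac{t^2z}{xys}&-C_X\dfrac{t^2}{xy}&C_X\dfrac{ts}{xy}&C_X\dfrac{tz}{xy}\\
\text{(ii)}&-C_X\dfrac t{xs}&0&C_F\dfrac t{x^2}&0\\
\text{(iii)}&\dfrac{C_A}2\dfrac{t-y^2z}{x\bar y^2}&\dfrac{C_A}2\dfrac tx&\dfrac{C_A}2\dfrac{y^2t-z}{x\bar y^2}&-\dfrac{C_A}2\dfrac zx\\
\text{(iv)}&-\dfrac{C_A}2\dfrac{t(1+y)}{x\bar y^2}&0&-\dfrac{C_A}2\dfrac{t(1+y)}{x\bar y^2}&0
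\end{array}
\end{align}
The columns sum to Eq.~\eqref{ABg}. For $\mathcal A_-$ we used $1+ty=x+s\bar y$.

\subsection{Annihilation}

The state contains the quark $(y,h)$, the antiquark $t$ and the spectator gluon $(z,\sigma,a)$. The helicity $\sigma=+$ gives the logarithm, and $\sigma=-$ gives the phase.

When the antiquark emits the spectator we have $x_1=y$, $\alpha=-$, $\beta=\sigma$, and
\begin{align}
EF=\frac{T^cT^a}{\sqrt z}\{y,-\bar y\}_h\Big\{\frac t{\bar y},1\Big\}_{\sigma h}.
\end{align}
The instantaneous quark with the same color order has $I=-T^cT^a\delta_{h+}\delta_{\sigma+}/(\bar y\sqrt z)$. Summed over $h$ and flavors, these two terms give
\begin{align}
\frac{n_f\,{\rm Tr}(T^bT^cT^a)}{\sqrt{xz}}\;\frac yx\,\{-(t+\bar y),\;y-t\}_\sigma .
\end{align}
Emission from the quark, with its instantaneous term, gives the same expression with $y\leftrightarrow t$, the opposite sign and ${\rm Tr}(T^bT^aT^c)$. Only the antisymmetric parts $\pm\frac i2T_Ff^{abc}$ of the traces overlap with $\psi_2$. In units of $in_fT_Ff^{abc}/(2\sqrt{xz})$, the sum is
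\begin{align}
\Big\{-1+\frac{(y-t)^2}x,\;\frac{(y-t)^2}x\Big\}_\sigma .
\end{align}
Finally, the instantaneous gluon has $I=if^{adc}T^d(1+z)\delta_{\sigma+}/(\sqrt z\,x^2)$ for each $h$. It adds $4yt(1+z)/x^3$ for $\sigma=+$, which completes Eq.~\eqref{S}.

\end{document}
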